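\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dt}{\frac{d}{dt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the $|A|^2$-flow]{A short proof that surfaces
contracting with speed $|A|^2$ become round}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Schn\"urer's theorem that the flow with speed
$|A|^2$ contracts closed strictly convex surfaces to round points.
The main estimate reduces to the Cauchy--Schwarz inequality and the
completion of a square. The method also applies to hypersurfaces of
dimensions three and four.
\end{abstract}

\maketitle

\tableofcontents

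\section{Introduction}

Let $M_t\subset\R^3$ be closed strictly convex surfaces with outer unit
normal $\nu$ and principal curvatures $0<\lambda_1\le\lambda_2$, moving by
\begin{equation}\label{flow}
\dt X=-|A|^2\nu,\qquad |A|^2=\lambda_1^2+\lambda_2^2.
\end{equation}
Oliver Schn\"urer \cite{Schnuerer} proved that such surfaces become
spherical as they shrink. We give a simpler proof. It rests on Theorem
\ref{mon thm}, which says that the maximum over $M_t$ of
\begin{equation}\label{w def}
w:=\frac{|A|^2}{\lambda_1}-H=\frac{\lambda_2}{\lambda_1}(\lambda_2-\lambda_1)
\end{equation}
does not increase. Here $H=\lambda_1+\lambda_2$ is the mean curvature.

The result to be proved is the following.

\begin{theorem}[Schn\"urer]\label{main thm}
Let $M_0\subset\R^3$ be a smooth closed strictly convex surface. Then
\eqref{flow} has a smooth strictly convex solution $M_t$,
$0\le t<T<\infty$, which starts at $M_0$ and shrinks to a point $Q$ as
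$t\uparrow T$. Moreover, $(6(T-t))^{-1/3}(M_t-Q)$ converges smoothly to
the unit sphere $\Sph^2$.
\end{theorem}

Gerhard Huisken \cite{Huisken} proved the corresponding result for mean
curvature flow, and Ben Andrews \cite{AndrewsStones} for surfaces moving
by their Gau{\ss} curvature $K$. For \eqref{flow}, Schn\"urer used the
test function $H(\lambda_2-\lambda_1)^2/K$, which he found by a computer
search. The long version of \cite{Schnuerer} also shows that the maximum
of $|A|^2(\lambda_2-\lambda_1)/K$ does not increase. Ben Andrews and
Xuzhong Chen \cite{AndrewsChen} explained this second function as a first
integral of the reaction terms, and announced its monotonicity for further
speeds. They pass from such an estimate to convergence by the method of
Ben Andrews and James McCoy \cite{AndrewsMcCoy}.

The second function lies between $w$ and $2w$, so the bound we obtain for
surfaces is not new. The gain lies in its proof. For the earlier test
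functions, one eliminates derivatives of the curvature by means of the
equations at a critical point and then checks the signs of the remaining
coefficients. In \cite{Schnuerer}, this leads to polynomials of degrees
eight and nine. The inequality $w\le C$, in contrast, can be written as
\[
(H+C)\,h_{ij}\ge|A|^2g_{ij}.
\]
This is the condition $h_{ij}\ge\varepsilon Fg_{ij}$, familiar for speeds
$F$ of degree one \cite{Huisken,AndrewsContract}, with $1/(H+C)$ in place
of the constant $\varepsilon$. Its evolution follows from one application
of the product rule, and the gradient terms dominate a sum of squares.

The rest of the proof is assembled from known ideas of Andrews
\cite{AndrewsContract,AndrewsStones}, Kaising Tso \cite{Tso}, and Knut
Smoczyk \cite{Smoczyk}, along the lines of \cite{AndrewsMcCoy}. We prove
each of these steps. Unlike \cite{Schnuerer}, we need neither the Harnack
inequality \cite{AndrewsHarnack} nor the convergence theorem for pinched
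surfaces \cite{AndrewsNonconcave}. For Theorem \ref{main thm}, we quote
only the standard facts listed in Section \ref{notation sec}.

Section \ref{proof sec} contains the proof. In Section \ref{higher sec},
we extend the theorem to hypersurfaces in $\R^4$ and $\R^5$. In these
dimensions, the earlier results that we know of require a pinching
condition: see \cite{AndrewsMcCoy} and the computer-based work of Martin
Franzen \cite{Franzen}.

\section{Notation and Standard Facts}\label{notation sec}

We write $g_{ij}$ for the metric and $h_{ij}$ for the second fundamental
form of $M_t$. Indices after a semicolon denote covariant derivatives.
The Codazzi equations say that $h_{ij;k}$ is totally symmetric. The letter
$c$ stands for positive constants that depend only on $M_0$.

\subsection{Evolution Equations}
We use the linearized operator
\[
Lf:=\dt f-2h^{kl}f_{;kl}-2\tr A^3\cdot f,
\qquad \tr A^3=\lambda_1^3+\lambda_2^3.
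\]
It obeys the product rule
\begin{equation}\label{product}
L(uv)=u\,Lv+v\,Lu+2\tr A^3\cdot uv-4h^{kl}u_{;k}v_{;l}.
\end{equation}
For the speed $|A|^2$ and any fixed $p\in\R^3$, the usual evolution
equations (see e.\,g.\ \cite[Section 4]{AndrewsMcCoy}) read
\begin{align}
Lh^i_j&=-|A|^2h^i_kh^k_j+2g^{im}h_{kl;m}h^{kl}{}_{;j},\label{ev h}\\
LH&=-|A|^4+2|\nabla A|^2,\label{ev H}\\
L|A|^2&=0,\label{ev F}\\
L\langle X-p,\nu\rangle&=-3|A|^2.\label{ev s}
\end{align}
We use the maximum principle in two forms. If $f\ge0$ on a time interval
$[t_0,t_1]$, $t_0<t_1$, then $Lf\le0$ at every zero of $f$ at time $t_1$.
A solution of $Lf=0$ that is non-negative at one time stays non-negative.

\subsection{The Support Function}
Let $s(z,t)=\max_{x\in M_t}\langle x,z\rangle$ for $z\in\Sph^2$. The point
of $M_t$ with normal $z$ is $sz+Ds$, where $D$ is the connection of the
round metric $\sigma$. The tensor $b=D^2s+s\sigma$ has the eigenvalues
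$1/\lambda_1$ and $1/\lambda_2$, and the area element of $M_t$ is $1/K$
times that of $\Sph^2$. Up to reparametrization, \eqref{flow} is
equivalent to
\begin{equation}\label{scalar}
\frac{\partial s}{\partial t}=-\tr\left(b^{-2}\right),\qquad b>0.
\end{equation}
The right-hand side is a concave function of $b$ with positive definite
derivative $2b^{-3}$. General parabolic theory \cite{Krylov,Lieberman}
therefore gives the following.

\begin{itemize}
\item[(E)] \emph{Existence.} There is a unique smooth strictly convex
solution on a maximal time interval $[0,T)$.

\item[(C)] \emph{Comparison.} If one solution encloses another, it
continues to do so while both exist. A sphere of radius $r$ has radius
$(r^3-6t)^{1/3}$ after time $t$. In particular, $T<\infty$.

\item[(R)] \emph{Regularity} (Krylov--Safonov, Evans--Krylov, Schauder).
If a smooth solution of \eqref{scalar} satisfies $|s|\le N$ and
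$1/N\le\lambda_i\le N$ on $\Sph^2\times[t_0,t_1)$, then for $\eta>0$ its
$C^k$-norm on $\Sph^2\times[t_0+\eta,t_1)$ is bounded in terms of $N$,
$\eta$, and $k$.
\end{itemize}

\section{Proof of the Main Theorem}\label{proof sec}

Throughout this section, $M_t$, $0\le t<T$, is the maximal solution
from (E).

\subsection{A Monotone Quantity}
The choice of $w$ is suggested by the reaction terms. That of
$|A|^2/\lambda_1$ equals $|A|^4$, while that of $H$ equals
$2H\tr A^3-|A|^4\ge|A|^4$.

\begin{theorem}\label{mon thm}
The function $t\mapsto\max_{M_t}w$ is non-increasing.
\end{theorem}

\begin{proof}
Fix $t_0$ and $C>\max_{M_{t_0}}w\ge0$. The smallest eigenvalue of
\[
S^i_j:=(H+C)h^i_j-|A|^2\delta^i_j
\]
is $\lambda_1(C-w)$. Suppose that $w$ first reaches the value $C$ at a
time $t_1>t_0$ and a point $x_1$. This point is not umbilic, and there
\begin{equation}\label{contact}
(H+C)\lambda_1=|A|^2.
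\end{equation}
Choose normal coordinates at $(x_1,t_1)$ in which $(h_{ij})$ is diagonal
with $h_{11}=\lambda_1$. We argue as in Hamilton's maximum principle
\cite{Hamilton}. The function $f=g_{1k}S^k_1$ is non-negative for
$t_0\le t\le t_1$ and vanishes at $(x_1,t_1)$. At this point
$S\partial_1=0$ and $\nabla\partial_1=0$, so $LS^1_1=Lf\le0$.

On the other hand, \eqref{product} and \eqref{ev F} give
\[
LS^1_1=(H+C)\,Lh^1_1+\lambda_1\,LH+2\lambda_1H\tr A^3
-4\sum_k\lambda_kH_{;k}h_{11;k}.
\]
Multiply by $\lambda_1$ and insert \eqref{ev h}, \eqref{ev H}, and
\eqref{contact}:
\begin{equation}\label{LS}
\begin{split}
\lambda_1\,LS^1_1={}&2\lambda_1^2\left(H\tr A^3-|A|^4\right)\\
&+2|A|^2\sum_{k,l}h_{kl;1}^2+2\lambda_1^2|\nabla A|^2
-4\lambda_1\sum_k\lambda_kH_{;k}h_{11;k}.
\end{split}
\end{equation}
The Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
H\tr A^3>|A|^4\qquad\text{and}\qquad 2|\nabla A|^2\ge|\nabla H|^2,
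\end{equation}
where the first inequality is strict because the point is not umbilic.
By the Codazzi equations, and since $|A|^2\ge2\lambda_1^2$ and
$|A|^2\ge\lambda_k^2$,
\[
|A|^2\sum_{k,l}h_{kl;1}^2
\ge|A|^2\Bigl(h_{11;1}^2+2\sum_{k>1}h_{11;k}^2\Bigr)
\ge2\sum_k\lambda_k^2h_{11;k}^2.
\]
Hence \eqref{LS} implies
\[
\lambda_1\,LS^1_1>\sum_k\left(2\lambda_kh_{11;k}-\lambda_1H_{;k}\right)^2\ge0,
\]
a contradiction. Thus $w<C$ for all $t\ge t_0$.
\end{proof}

\subsection{Direct Consequences}
From now on, $C:=\max_{M_0}w$.

\begin{corollary}\label{pinching}
There is a constant $\Lambda\ge1$ such that, for $0\le t<T$,
\[
\lambda_2-\lambda_1\le C,\qquad\lambda_2\le\Lambda\lambda_1,
\qquad\lambda_1\ge1/c.
\]
\end{corollary}

\begin{proof}
The first inequality follows from $w\le C$ and \eqref{w def}. By
\eqref{ev F}, the minimum of $|A|^2$ does not decrease, so
$\lambda_2\ge\varepsilon:=\min_{M_0}|A|/\sqrt2$. Therefore
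$\lambda_2/\lambda_1=1+w/\lambda_2\le1+C/\varepsilon=:\Lambda$ and
$\lambda_1\ge\varepsilon/\Lambda$.
\end{proof}

These bounds control the shape of $M_t$. Half the mean width and the
Steiner point of $M_t$ are
\[
m(t):=\frac1{4\pi}\int_{\Sph^2}s(y,t)\,dy,\qquad
q(t):=\frac3{4\pi}\int_{\Sph^2}s(y,t)\,y\,dy.
\]
The function $m$ is positive and decreasing. The next two estimates are
versions of results of Andrews, \cite[Theorem 5.1]{AndrewsContract} and
\cite[Proposition 4]{AndrewsStones}. We read off both from one identity.

\begin{lemma}\label{shape}
On $M_t$, we have
\[
m/\Lambda\le\langle X-q,\nu\rangle\le2m
\qquad\text{and}\qquad
\left|\langle X-q,\nu\rangle-m\right|\le4Cm^2.
\]
\end{lemma}

\begin{proof}
Fix $z\in\Sph^2$ and use polar coordinates $(\vartheta,\varphi)$ centered
at $z$. Put
\[
R:=s_{\vartheta\vartheta}+s=b(\partial_\vartheta,\partial_\vartheta),
\qquad
\bar R:=\tfrac12\Delta s+s=\tfrac12\left(1/\lambda_1+1/\lambda_2\right).
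\]
Two integrations by parts along a meridian give
\[
\int_0^\pi R\,(1+\cos\vartheta)\sin\vartheta\,d\vartheta
=2s(z)-3\int_0^\pi s\cos\vartheta\sin\vartheta\,d\vartheta.
\]
Integrating over $\varphi$, we get
\begin{equation}\label{identity}
s(z)-\langle q,z\rangle=\frac1{4\pi}\int_{\Sph^2}(1+\cos\vartheta)\,R.
\end{equation}
If we replace $R$ by $\bar R$, the right-hand side becomes $m$, because
$(\frac12\Delta+1)(1+\cos\vartheta)=1$.

Since $1/\lambda_2\le R\le1/\lambda_1$, Corollary \ref{pinching} gives
$\bar R/\Lambda\le R\le2\bar R$. This proves the first claim. In
particular, the convex surface $M_t$ lies in a ball of radius $2m$, so its
area is at most $16\pi m^2$. We also have
$|R-\bar R|\le(\lambda_2-\lambda_1)/(2K)\le C/(2K)$. Thus \eqref{identity}
implies
\[
\left|s(z)-\langle q,z\rangle-m\right|
\le\frac C{4\pi}\int_{\Sph^2}\frac1K
=\frac C{4\pi}\area(M_t)\le4Cm^2.\qedhere
\]
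\end{proof}

\subsection{Convergence to a Point}
We bound the speed from above by Tso's argument \cite{Tso}.

\begin{lemma}\label{upper}
We have $|A|^2\le c/m(t)^2$ on $M_t$.
\end{lemma}

\begin{proof}
Fix $t_1<T$, and set $\delta=m(t_1)/(2\Lambda)$ and
$u=\langle X-q(t_1),\nu\rangle-\delta$. By Lemma \ref{shape},
$\delta\le u\le4\Lambda\delta$ at time $t_1$. As the surfaces shrink,
$u\ge\delta$ also at all earlier times. Let $N$ be the maximum of
$|A|^2/u$ for $0\le t\le t_1$. If it is attained at a positive time, then
at that point, by \eqref{ev F} and \eqref{ev s},
\[
0\ge L\left(Nu-|A|^2\right)=N\left(2\delta\tr A^3-3|A|^2\right).
\]
Since $\tr A^3\ge|A|^4/H\ge\frac12|A|^3$, we get $|A|\le3/\delta$ there.
So in any case
\[
N\delta\le\max\Bigl\{9/\delta^2,\ \max_{M_0}|A|^2\Bigr\}\le c/m(t_1)^2,
\]
where we used $m(t_1)\le m(0)$. Finally, $|A|^2\le Nu\le4\Lambda N\delta$
on $M_{t_1}$.
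\end{proof}

\begin{corollary}\label{point}
As $t\uparrow T$, we have $m(t)\to0$, and $M_t$ converges to a point $Q$.
\end{corollary}

\begin{proof}
Suppose that $m$ has a positive lower bound. By Corollary \ref{pinching}
and Lemma \ref{upper}, the principal curvatures then stay between two
positive constants. By (R), the solution extends smoothly to a strictly
convex surface $M_T$, and by (E) it continues beyond $T$. This contradicts
maximality, so $m\to0$. The convex bodies bounded by $M_t$ are nested and
have diameter at most $4m(t)$. Hence they shrink to a point.
\end{proof}

\subsection{Convergence to a Round Point}
Take $Q$ as the origin and put $\rho(t):=(6(T-t))^{1/3}$.

\begin{lemma}\label{uniform}
As $t\uparrow T$, we have $m/\rho\to1$, and $s/\rho\to1$ uniformly on
$\Sph^2$.
\end{lemma}

\begin{proof}
For $t$ close to $T$, Lemma \ref{shape} places $M_t$ between the spheres
with center $q=q(t)$ and radii $r_\pm=m\pm4Cm^2>0$. Let both spheres flow.
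By (C) and Corollary \ref{point}, the inner one disappears no later than
$T$, and the outer one encloses the origin until time $T$. This means that
\[
r_-\le\rho\le r_+\qquad\text{and}\qquad|q|^3\le r_+^3-\rho^3.
\]
Since $r_\pm/m\to1$, it follows that $m/\rho\to1$, $r_\pm/\rho\to1$, and
$|q|/\rho\to0$. It remains to note that $r_--|q|\le s\le r_++|q|$.
\end{proof}

To apply (R) after rescaling, we also need a lower bound for the speed.
The auxiliary function below goes back to Smoczyk \cite{Smoczyk} in the
case of mean curvature flow. For speed bounds of this kind, see
\cite{AndrewsMcCoy,AMZ}.

\begin{lemma}\label{lower}
Let $0\le t_0<t<T$. At the point of $M_t$ with normal $z$,
\[
3(t-t_0)|A|^2\ge s(z,t_0)-s(z,t).
\]
\end{lemma}

\begin{proof}
Let $p$ be the point of $M_{t_0}$ with normal $z$, and set
$v=\langle X-p,\nu\rangle+3(t-t_0)|A|^2$. By convexity, $v\ge0$ at time
$t_0$. By \eqref{ev F} and \eqref{ev s}, $Lv=0$. Hence $v\ge0$ on $M_t$.
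At the point where $\nu=z$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Only the smooth convergence is left to prove. For $t$ close to $T$, let
$t_0=T-8(T-t)$. Then $\rho(t_0)=2\rho(t)$ and
$3(t-t_0)=\frac72\rho(t)^3$. Lemma \ref{uniform} gives
$s(\cdot,t_0)-s(\cdot,t)\ge\frac12\rho(t)$, so $|A|^2\ge1/(7\rho^2)$ on
$M_t$ by Lemma \ref{lower}. Together with $\lambda_2\le\Lambda\lambda_1$,
Lemma \ref{upper}, and $m/\rho\to1$, this shows that
\begin{equation}\label{two sided}
1/c\le\rho\lambda_1\le\rho\lambda_2\le c
\qquad\text{for $t$ close to $T$.}
\end{equation}

For fixed $t$ close to $T$, the function
\[
(z,\tau)\mapsto\rho(t)^{-1}\,s\left(z,\,t+\rho(t)^3\tau\right),
\qquad-1\le\tau\le0,
\]
again solves \eqref{scalar}. On the corresponding time interval, $\rho$
varies by the factor $7^{1/3}$. By Lemma \ref{uniform} and
\eqref{two sided}, we can therefore apply (R) with $N$ independent of $t$.
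So $\tilde s:=s(\cdot,t)/\rho(t)$ stays bounded in every $C^k(\Sph^2)$ as
$t\uparrow T$. As $\tilde s\to1$ uniformly, the Arzel\`a--Ascoli theorem
gives $\tilde s\to1$ in every $C^k(\Sph^2)$. The parametrizations
$z\mapsto\tilde sz+D\tilde s$ of $M_t/\rho(t)$ thus converge smoothly to
the identity of $\Sph^2$.
\end{proof}

\section{Dimensions Three and Four}\label{higher sec}

The dimension played almost no role in Theorem \ref{mon thm}. If we quote
two results in place of Lemma \ref{shape}, we obtain the following
extension.

\begin{theorem}
Theorem \ref{main thm} also holds for smooth closed strictly convex
hypersurfaces in $\R^{n+1}$, $n=3,4$, with $3n(T-t)$ in place of $6(T-t)$
and $\Sph^n$ in place of $\Sph^2$.
\end{theorem}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_n$ be the principal curvatures. Section
\ref{notation sec} carries over, with $3n$ in place of $6$ in (C). The
function
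\[
w=\frac{|A|^2}{\lambda_1}-H
=\sum_i\frac{\lambda_i}{\lambda_1}(\lambda_i-\lambda_1)
\ge\frac{\lambda_n}{\lambda_1}(\lambda_n-\lambda_1)
\]
still vanishes exactly at umbilic points. The proof of Theorem
\ref{mon thm} used $n=2$ only for the second inequality in \eqref{CS}.
For $n\le4$, that inequality follows from Huisken's estimate
$|\nabla A|^2\ge\frac3{n+2}|\nabla H|^2$ \cite[Lemma 2.2]{Huisken}. So
Theorem \ref{mon thm} holds, and Corollary \ref{pinching} follows with
$\lambda_n$ in place of $\lambda_2$.

Now let $m(t)$ be the inradius of $M_t$, $q(t)$ the center of a largest
enclosed ball, and $\bar m(t)$ the circumradius. Then $m$ is decreasing
and
\[
m\le\langle X-q,\nu\rangle\le2\bar m-m.
\]
For a closed convex hypersurface, $\lambda_n\le\Lambda\lambda_1$ implies
that $\bar m/m$ is bounded in terms of $n$ and $\Lambda$
\cite[Theorem 5.1 and Lemma 5.4]{AndrewsContract}. Among closed convex
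hypersurfaces with $\lambda_n-\lambda_1\le C$, the ratio $\bar m/m$ tends
to $1$ as $\bar m\to0$ \cite[Theorem 3.1]{AndrewsMcCoy}. Hence
$\langle X-q,\nu\rangle/m$ lies between positive constants and tends to
$1$ uniformly if $m\to0$. These are the only consequences of Lemma
\ref{shape} that we used. The inequality $H\le2|A|$ in the proof of Lemma
\ref{upper} holds for $n\le4$, so the rest of Section \ref{proof sec}
applies with different numerical constants.
\end{proof}

\end{document}
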